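\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}
\title{An elementary approach to $\boldsymbol\beta$-adic Halton sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hofer, Iac\`o and Tichy on the uniform distribution of $\boldsymbol\beta$-adic Halton sequences, under a condition on the bases which is necessary and sufficient. A short lemma on carries and Kronecker's approximation theorem take the place of spectral theory. The independence hypothesis printed in the original article was later withdrawn and replaced. We deduce our condition from either version of it for all recurrences of order at most three and for almost all coefficients in higher orders, but not in every case.
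\end{abstract}

\section{Introduction}

Throughout, $\N_0$ is the set of non-negative integers, $\|x\|$ is the distance from $x$ to the nearest integer, and $e(x)=\exp(2\pi\mathrm{i}x)$. Bold letters denote vectors with $s$ coordinates, and a sum over $n<N$ starts at $n=0$.

A sequence $(\mathbf x_n)_{n\ge0}$ in $[0,1)^s$ is uniformly distributed (u.d.) if it visits every box with asymptotic frequency equal to the volume of the box. By Weyl's criterion \cite{weyl}, this happens exactly when $N^{-1}\sum_{n<N}e(\mathbf h\cdot\mathbf x_n)\to0$ for all $\mathbf h\in\Z^s\setminus\{\mathbf 0\}$. The corresponding notion in dynamics is the following.

\begin{definition}
A continuous self-map of a compact metric space is uniquely ergodic if it preserves exactly one Borel probability measure.
\end{definition}

Reflecting the base-$b$ digits of $n$ in the radix point gives the van der Corput sequence. Halton \cite{halton} showed that $s$ such sequences with pairwise coprime bases form a u.d.\ sequence in $[0,1)^s$. The reason is the Chinese remainder theorem: a suitable shift of $n$ moves the low digits in one base at will and fixes them in the other bases. For irrational bases we use the following classical substitute, see \cite[Chapter III]{cassels}.

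\begin{theorem}[Kronecker]\label{kron}
Let $\boldsymbol\xi,\mathbf y\in\mathbb R^r$, and suppose that $\mathbf h\cdot\mathbf y\in\Z$ for every $\mathbf h\in\Z^r$ with $\mathbf h\cdot\boldsymbol\xi\in\Z$. Then for every $\eta>0$ there are arbitrarily large integers $m$ such that $\|m\xi_j-y_j\|<\eta$ for $j=1,\dots,r$.
\end{theorem}

Hofer, Iac\`o and Tichy \cite{hit} carried Halton's construction over to the positive roots $\beta_1,\dots,\beta_s$ of
\[
P_i(x)=x^{d_i}-b_i(x^{d_i-1}+\dots+x+1).
\]
Their main result states that the resulting sequence is u.d., and that the product of the associated odometers is uniquely ergodic, if the $b_i$ are pairwise coprime and
\begin{equation}\label{old}
\beta_i^k/\beta_j^l\notin\Q\qquad(i\ne j,\ k,l\ge1).
\end{equation}
Later Iac\`o, Steiner and Tichy \cite[Section 4]{ist} declared \eqref{old} to be the wrong condition and replaced it, without proof, by
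\begin{equation}\label{new}
\beta_i\notin\Q(\beta_j)\qquad(i\ne j).
\end{equation}
Our aim is a short proof of this result in its exact form. In Theorem~\ref{main} we show that each of the two conclusions holds if and only if
\begin{equation}\label{exact}
\begin{gathered}
b_1,\dots,b_s\text{ are pairwise coprime, and the numbers}\\
1,\ \beta_i^k\ \ (1\le i\le s,\ 1\le k<d_i)\text{ are linearly independent over }\Q.
\end{gathered}
\end{equation}
Thus the proof covers every choice of these bases for which the conclusion is true.

In one respect we fall short of the statements as worded in \cite{hit,ist}. By Theorem~\ref{main}, they are equivalent to the assertions that coprimality together with \eqref{old}, respectively \eqref{new}, implies \eqref{exact}. These assertions concern number fields only, and neither article proves them. Theorem~\ref{compare} establishes both when all $d_i\le3$, and for almost all $b_1,\dots,b_s$ when the orders are arbitrary. In general we have neither a proof nor a counterexample.

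The one-dimensional sequences were studied by Barat and Grabner \cite{bg} and Ninomiya \cite{nino}. The argument in \cite{hit} combines the invariant measure found by Grabner, Liardet and Tichy \cite{glt}, Solomyak's theorem on purely discrete spectrum \cite{sol}, and a spectral criterion for products. Jassova, Lertchoosakul and Nair \cite{jln} build on it to treat subsequences. Drmota \cite{drmota} bounds the discrepancy when one base is the golden ratio and the others are integers. Thuswaldner \cite{thus} does so for $b_1=\dots=b_s=1$ under a linear independence condition as in \eqref{exact}, by means of tilings by Rauzy fractals. For recent models of a single numeration system on a torus see \cite{csy,cv}. The proof below needs no ergodic theorem, spectral theory or tiling. Apart from the theorems of Weyl and Kronecker, it quotes only that $P_i$ is the minimal polynomial of a Pisot number.

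Section 2 contains three lemmas on digits. In Section 3 we derive the main theorem from them and then compare the three hypotheses.

\section{Carries in $G$-odometers}

Fix positive integers $b,d$ with $bd>1$, and define
\begin{equation}\label{rec}
G_k=\begin{cases}
b(G_{k-1}+\dots+G_0)+1,&0\le k<d,\\
b(G_{k-1}+\dots+G_{k-d}),&k\ge d.
\end{cases}
\end{equation}
Let $\beta>1$ be the positive root of $P(x)=x^d-b(x^{d-1}+\dots+1)$ and put $\alpha=1/\beta$, so that
\begin{equation}\label{one}
b(\alpha+\dots+\alpha^d)=1.
\end{equation}
By Brauer \cite[Theorem 2]{brauer}, $P$ is irreducible and its other roots lie in the open unit disc. Hence there are $C>0$ and $0<\vartheta<1$ with
\begin{equation}\label{asy}
G_k=C\beta^k+O(\vartheta^k).
\end{equation}

\begin{definition}
The $G$-expansion of $n\in\N_0$ is the unique representation $n=\sum_j\eps_j(n)G_j$ with digits in $\N_0$ such that
\[
r_k(n):=\sum_{j<k}\eps_j(n)G_j<G_k\qquad\text{for all }k.
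\]
A word over $\{0,\dots,b\}$ is admissible if it does not contain $d$ consecutive letters $b$. A run of level $k$ is a maximal set of non-negative integers whose digits agree in all positions $\ge k$.
\end{definition}

We begin with the standard description of these expansions.

\begin{lemma}\label{runs}
The admissible words of length $k$ are exactly the $G$-expansions of $0,\dots,G_k-1$. For $k\ge d$, a run of level $k$ is an interval of length
\[
b(G_{k-1}+\dots+G_{k-g})\qquad\text{for some }1\le g\le d,
\]
on which $r_k$ counts upwards from $0$. It splits into intervals, on each of which some $r_j$ with $k-d\le j<k$ counts from $0$ to $G_j-1$.
\end{lemma}
\begin{proof}
Classify the admissible words $\eps_{k-1}\dots\eps_0$ by the highest position $j$ carrying a letter $a<b$, and by that letter. Any admissible word may stand below $j$. By induction on $k$, the class $(j,a)$ therefore represents each integer of
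\[
b(G_{k-1}+\dots+G_{j+1})+aG_j+[0,G_j)
\]
exactly once. For $j=k-1,\dots,\max(0,k-d)$ and $a=0,\dots,b-1$ these intervals follow each other without gaps. Together with the word $b\dots b$ when $k<d$, they fill $[0,G_k)$ by \eqref{rec}. Subwords of admissible words are admissible, so these representations are the $G$-expansions.

If the common digits $\eps_k\eps_{k+1}\dots$ of a run begin with exactly $d-g$ letters $b$, then the lower digits range over precisely the classes with $j\ge k-g$. This gives the remaining claims.
\end{proof}

In particular, $r_j(n+1)\equiv r_j(n)+1\pmod{G_j}$ if $j\ge d$ and $\eps_j(n)<b$. One of any $d$ consecutive digits is less than $b$. So $n\mapsto n+1$ extends continuously to the compact space $\mathcal K_G$ of infinite admissible words, in which $\N_0$ is dense. The extension is the $G$-odometer $\tau$ of \cite{glt}.

For a bounded function $F\colon\N_0\to\mathbb R$ put
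\[
M(F)=\limsup_{N\to\infty}\ \sup_{t\ge0}\frac1N\sum_{n<N}F(t+n).
\]
This upper mean is monotone, subadditive and invariant under shifts. Every interval is a union of runs of level $k$, apart from at most $2G_k$ elements. Hence Lemma~\ref{runs}, with $k$ large, yields
\begin{equation}\label{mean}
M(F)\le\limsup_{j\to\infty}\frac1{G_j}\sum_{n<G_j}F(n)
\end{equation}
if $F$ depends on finitely many digits, and therefore also if $F$ is a uniform limit of such functions.

Carries in a $G$-expansion can travel downwards. The key point is that a block of zeros stops them.

\begin{lemma}\label{carry}
Let $l\ge K+2d$ and suppose that $\eps_j(n)=0$ for $K\le j<K+2d$. Then $n$ and $n'=n+bG_{l-1}$ have the same digits below position $K$.
\end{lemma}
\begin{proof}
Put $\Delta_k=r_k(n')-r_k(n)$. We claim that for $d\le k\le l$
\begin{equation}\label{form}
\Delta_k=\pm\, b\sum_{j\in J_k}G_j\qquad\text{with }J_k\subseteq\{k-d,\dots,k-1\}.
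\end{equation}
Runs of level $l$ have length at least $bG_{l-1}$, so $n'$ lies in the run of $n$ or in the next one. Hence $\Delta_l$ equals $bG_{l-1}$ or $-b(G_{l-2}+\dots+G_{l-g})$, as claimed.

Assume \eqref{form} for $k+1$, with sign $\sigma$, and let $S=b\sum_{j\in J_{k+1}\setminus\{k\}}G_j$. Then $0\le S<G_k$. Since $\Delta_k\equiv\Delta_{k+1}\equiv\sigma S\pmod{G_k}$ and $|\Delta_k|<G_k$, there are two possibilities.
\begin{itemize}
\item $\Delta_k=\sigma S$. Then we take $J_k=J_{k+1}\setminus\{k\}$.
\item $S>0$ and $\Delta_k=-\sigma(G_k-S)$. Then $\Delta_k\Delta_{k+1}<0$, and by \eqref{rec} we can take $J_k=\{k-d,\dots,k-1\}\setminus J_{k+1}$.
\end{itemize}
This proves \eqref{form}.

For $K+d\le k\le K+2d$ we have $r_k(n)=r_K(n)<G_{k-d}$. Thus $\Delta_k>-G_{k-d}$, and \eqref{form} forces $\Delta_k\ge0$. The $d$ steps from $K+2d$ down to $K+d$ are therefore of the first kind, and they delete all of $J_{K+2d}$. Hence $\Delta_{K+d}=0$.
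\end{proof}

The next lemma shows how to recognize sums of such increments.

\begin{lemma}\label{signed}
Let $m,L\in\N_0$ satisfy
\begin{equation}\label{bohr}
\|m\alpha^j\|<\frac1{bd+1}\qquad(0\le j\le L+d).
\end{equation}
Then $m$ is a finite sum $\sum_{l>L}c_l\,bG_{l-1}$ with integers $|c_l|\le bd$.
\end{lemma}
\begin{proof}
Let $m_j$ be an integer nearest to $m\alpha^j$, so that $m_0=m$ and $m_j=0$ for large $j$. Put
\[
c_l=m_l-b(m_{l+1}+\dots+m_{l+d}).
\]
By \eqref{one} we have $|c_l|\le(bd+1)\max_{l\le j\le l+d}\|m\alpha^j\|$. Hence $|c_l|\le bd$ for all $l$, and $c_l=0$ for $l\le L$. Finally
\[
c_0+\sum_{l\ge1}c_l\,bG_{l-1}=m_0,
\]
because the coefficient of $m_{k+1}$ on the left is $b$ times the difference of the two sides of \eqref{rec}.
\end{proof}

\begin{remark}
Lemma~\ref{carry} is a version of Hypothesis B of \cite{glt}, which for these systems also follows from \cite{fs} and \cite[Theorem 1]{ist}. The invariant family \eqref{form} is modelled on the sets of witnesses for shift radix systems in \cite{abpt}. The rounding device in Lemma~\ref{signed} goes back to Pisot, see \cite[Chapter VIII]{cassels}.
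\end{remark}

\section{Distribution of $\boldsymbol\beta$-adic Halton sequences}

The $\beta$-adic Monna map is given by
\[
\phi_\beta(n)=\sum_{j\ge0}\eps_j(n)\alpha^{j+1}.
\]
Its values lie in $[0,1)$. Indeed, let $j<d$ be the lowest position with $\eps_j(n)<b$. By induction on the length of the expansion, the digits above $j$ contribute less than $\alpha^{j+1}$, so $\phi_\beta(n)<b(\alpha+\dots+\alpha^{j+1})\le1$. It follows that $\phi_\beta$ is strictly increasing for the lexicographic order of $\eps_0\eps_1\dots$. Thus prescribing the digits below position $K$ amounts to confining $\phi_\beta(n)$ to an interval, of length at most $\alpha^K$.

In the next two lemmas we fix $h\in\Z$ and write $f(n)=e(h\phi_\beta(n))$. The first one is the known one-dimensional result, compare \cite{bg,nino}.

\begin{lemma}\label{dimone}
If $h\ne0$, then $N^{-1}\sum_{n<N}f(t+n)\to0$ uniformly in $t\in\N_0$.
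\end{lemma}
\begin{proof}
Reversal preserves admissibility, so $n\mapsto n^*=\sum_{j<k}\eps_j(n)G_{k-1-j}$ permutes $\{0,\dots,G_k-1\}$. By \eqref{asy},
\[
\Big|\phi_\beta(n)-\frac{n^*}{G_k}\Big|\le\frac b{G_k}\sum_{j<k}\big|\alpha^{j+1}G_k-G_{k-1-j}\big|=O\Big(\frac1{G_k}\Big).
\]
Since $\sum_{n<G_k}e(hn^*/G_k)=0$ for $G_k>|h|$, we get $\sum_{n<G_k}f(n)=O(1)$. Now apply \eqref{mean} to the real and imaginary parts of $\pm f$.
\end{proof}

For $m\in\N_0$ put $\delta(\pm m)=M\big(|f(\cdot+m)-f|\big)$. The triangle inequality and the shift invariance of $M$ give $\delta(m+m')\le\delta(m)+\delta(m')$ for all $m,m'\in\Z$.

\begin{lemma}\label{period}
For every $\eta>0$ there is an $L$ such that \eqref{bohr} implies $\delta(m)<\eta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{signed}, \eqref{bohr} implies $\delta(m)\le bd\sum_{l>L}\delta(bG_{l-1})$. So it suffices to show that this series converges. (Summability of this kind also underlies the spectral arguments in \cite{glt,sol}.)

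Let $q=\lfloor l/(4d)\rfloor$ and cut the positions $2dq\le j<4dq$ into $q$ windows of length $2d$. If the digits of $n$ vanish on some window, then Lemma~\ref{carry} gives
\[
|f(n+bG_{l-1})-f(n)|\le2\pi|h|\alpha^{2dq}.
\]
If we fix the letters of an admissible word outside one window, there are at most $(b+1)^{2d}$ admissible ways to fill the window, and filling it with zeros is one of them. Treat the windows one after another. Among the admissible words of any given length $\ge l$, those which vanish on no window then have proportion at most $\rho^q$, where $\rho=1-(b+1)^{-2d}$. By \eqref{mean},
\[
\delta(bG_{l-1})\le2\pi|h|\alpha^{2dq}+2\rho^q,
\]
which decays geometrically in $l$.
\end{proof}

\begin{theorem}\label{main}
Let $G^1,\dots,G^s$ be numeration systems of the form \eqref{rec}, with parameters $(b_i,d_i)$, roots $\beta_i$ and odometers $\tau_i$. The following are equivalent.
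\begin{enumerate}
\item[(a)] Condition \eqref{exact} holds.
\item[(b)] The $\boldsymbol\beta$-adic Halton sequence $(\phi_{\beta_1}(n),\dots,\phi_{\beta_s}(n))_{n\ge0}$ is u.d.\ in $[0,1)^s$.
\item[(c)] The map $\tau_1\times\dots\times\tau_s$ is uniquely ergodic on $\mathcal K_{G^1}\times\dots\times\mathcal K_{G^s}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\alpha_i=1/\beta_i$. We first observe that (a) is equivalent to
\begin{equation}\label{ind}
\theta_i\in\Z[\alpha_i],\quad\theta_1+\dots+\theta_s\in\Z\quad\Longrightarrow\quad\theta_1,\dots,\theta_s\in\Z.
\end{equation}
By \eqref{one}, the ring $\Z[\alpha_i]$ contains $1/b_i$ and $\beta_i$, and it is integral over $\Z[1/b_i]$. In particular $\Z[\alpha_i]\cap\Q=\Z[1/b_i]$. Under (a), the $\theta_i$ in \eqref{ind} are therefore rational with pairwise coprime denominators, so they are integers. Conversely, a prime $p$ dividing two of the $b_i$ violates \eqref{ind} through $1/p-1/p=0$, and so does a non-trivial integer relation between the numbers in \eqref{exact}.

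\emph{(a) implies (b).} Let $\mathbf h\in\Z^s\setminus\{\mathbf0\}$, say $h_1\ne0$. Put $f_i(n)=e(h_i\phi_{\beta_i}(n))$, with associated function $\delta_i$. We show that
\begin{equation}\label{unif}
A_N(\mathbf t):=\frac1N\sum_{n<N}\prod_{i=1}^sf_i(t_i+n)\longrightarrow0\qquad\text{uniformly in }\mathbf t\in\N_0^s.
\end{equation}
The case $\mathbf t=\mathbf0$ is Weyl's criterion for (b).

Fix $u\in\N_0$ and $\eta>0$. Apply Theorem~\ref{kron} to finitely many of the numbers $\alpha_i^j$, with target $u\alpha_1^j$ for $i=1$ and target $0$ for $i\ge2$. Its hypothesis holds by \eqref{ind}. In view of Lemma~\ref{period} we obtain an $m\ge u$ with
\[
\delta_1(m-u)<\eta,\qquad\delta_i(m)<\eta\quad(i\ge2).
\]
Adding $m$ to every $t_i$ changes $A_N(\mathbf t)$ by at most $2m/N$. Then replace $t_1+m$ by $t_1+u$, and $t_i+m$ by $t_i$ for $i\ge2$, one factor at a time. This gives
\[
\limsup_{N\to\infty}\ \sup_{\mathbf t}\big|A_N(\mathbf t)-A_N(t_1+u,t_2,\dots,t_s)\big|\le s\eta.
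\]
As $\eta$ is arbitrary, the left side is $0$. Averaging over $u<U$ we find
\[
\limsup_{N\to\infty}\ \sup_{\mathbf t}|A_N(\mathbf t)|\le\sup_{t\ge0}\Big|\frac1U\sum_{u<U}f_1(t+u)\Big|.
\]
By Lemma~\ref{dimone} the right side tends to $0$ as $U\to\infty$, which proves \eqref{unif}.

\emph{(a) implies (c).} By \eqref{unif} and the usual approximation by trigonometric polynomials, the frequency with which $(\phi_{\beta_i}(t_i+n))_{i\le s}$ visits a box tends to its volume uniformly in $\mathbf t$. Let $Z$ be a cylinder in the product space, given by prescribing the lowest digits in each coordinate. The ergodic averages of $\mathbf 1_Z$ then converge to a constant uniformly on $\N_0^s$, and by continuity on the whole space. Every invariant probability measure assigns this constant to $Z$. Since such a measure exists and is determined by its values on cylinders, (c) follows.

\emph{Each of (b) and (c) implies (a).} Let $\theta_i\in\Z[\alpha_i]$ have an integer sum and put $g_i(n)=e(n\theta_i)$, so that $\prod_ig_i(n)=1$. By \eqref{asy}, $|\alpha_i^jG^i_k-G^i_{k-j}|$ decays geometrically in $k$ for each $j$. Hence $\sum_k\|\theta_iG^i_k\|<\infty$, and $g_i$ is a uniform limit of functions of finitely many $G^i$-digits. These are step functions of $\phi_{\beta_i}(n)$.

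Under (b), the mean value of $\prod_ig_i$ is therefore the product of the mean values of the $g_i$. None of them can vanish, so every $\theta_i$ is an integer. Under (c), the function $\prod_ig_i(t_i)$ extends to a continuous invariant function on the product space. It must be constant, because each non-empty level set carries an invariant measure. Again every $\theta_i$ is an integer. Thus \eqref{ind} holds.
\end{proof}

\begin{remark}
For $d_1=\dots=d_s=1$, condition \eqref{exact} is Halton's coprimality condition. Moreover $\phi_\beta$ extends continuously to $\mathcal K_G$, so \eqref{unif} gives uniform distribution modulo $1$ from every starting point of the product odometer. The case $s=1$, $(b,d)=(1,2)$ is the fact behind the application to the Kakutani--Fibonacci transformation in \cite{hit}.
\end{remark}

The proof of the main theorem is complete. We close by comparing \eqref{exact} with the earlier hypotheses.

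\begin{theorem}\label{compare}
Let $b_1,\dots,b_s$ be pairwise coprime and assume \eqref{old} or \eqref{new}. Suppose that every pair of distinct indices can be ordered as $(i,j)$ so that one of the following holds:
\begin{enumerate}
\item[(i)] $\gcd(d_i,d_j)=1$;
\item[(ii)] $d_i=d_j\in\{2,3\}$;
\item[(iii)] $d_j\ge3$, and the largest divisor of $b_i$ coprime to $d_j+1$ is not of the form $w^\ell$ with integers $w\ge1$, $\ell\ge2$, $\ell\mid d_i$.
\end{enumerate}
Then \eqref{exact} holds.
\end{theorem}
\begin{proof}
Put $E_i=\Q(\beta_i)$. It suffices to show that $[E_iE_j:\Q]=d_id_j$ for every pair, that is, that $P_i$ is irreducible over $E_j$. For then the trace from $E_1\cdots E_s$ to $E_j$ maps every $E_i$ with $i\ne j$ into $\Q$. Applied to a relation $\sum_i\theta_i\in\Q$ with $\theta_i\in E_i$, it gives $\theta_j\in\Q$.

Case (i) is clear. For the other cases note that
\[
T(x):=(x-1)P(x)=x^{d+1}-(b+1)x^d+b.
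\]
Hence $\beta^d/b=1+\beta+\dots+\beta^{d-1}$ is a unit, with inverse $b+1-\beta$.

In case (ii), a reducible $P_i$ has a root in the real field $E_j$. For $d_i=3$ the only real root is $\beta_i$, because $x+x^2+x^3$ is increasing. So in both degrees $E_i=E_j$, contrary to \eqref{new}. This field has unit rank one, so the units $\beta_i^{d_i}/b_i>1$ and $\beta_j^{d_j}/b_j>1$ have a common power with positive exponents. This contradicts \eqref{old} as well.

In case (iii), suppose that $P_i$ has a monic factor over $E_j$ of degree $r$, $0<r<d_i$, with constant term $\kappa$. Up to sign $\kappa$ is a product of $r$ conjugates of $\beta_i$, so $\kappa^{d_i}/b_i^r$ is a unit. Write $(b,d)=(b_j,d_j)$, and let $p$ be a prime with $p\mid b_i$ and $p\nmid d+1$. Modulo $p$ we have $T(0)\ne0$ and
\[
T'(x)=x^{d-1}\big((d+1)x-d(b+1)\big).
\]
Hence $\gcd(T,T')$ and its divisor $\gcd(P_j,P_j')$ have degree at most one. As $d\ge3$, the polynomial $P_j$ has a simple root in $\overline{\mathbb F}_p$. By Hensel's lemma $E_j$ embeds in an unramified extension of $\Q_p$, so it has an integer-valued valuation $v$ with $v(p)=1$. Now $d_iv(\kappa)=rv(b_i)$ shows that $\ell=d_i/\gcd(d_i,r)\ge2$ divides the exponent of $p$ in $b_i$. This holds for all such $p$, contrary to (iii).
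\end{proof}

\begin{remark}
Cases (i) and (ii) cover all systems of orders at most three. For arbitrary fixed orders, Theorem~\ref{compare} applies as soon as each $b_i$ has a prime factor $p>1+\max_jd_j$ with $p^2\nmid b_i$. Only $O(\sqrt X)$ integers up to $X$ have no such factor.

One may also allow pairs with $b_i=1$ and $d_i>d_j$. The Galois group of $x^d-x^{d-1}-\dots-1$ is $S_d$, by Martin \cite{martin} for even or prime $d$ and by a preprint of Garmi \cite{garmi} for $d\ge8$. A non-trivial monic factor of $P_i$ then has at least $d_i$ conjugates, so it is not defined over $E_j$. This settles the case $b_1=\dots=b_s=1$.

The general case is left open. For $s=2$, condition \eqref{exact} says that $\gcd(b_1,b_2)=1$ and $E_1\cap E_2=\Q$. To deduce it from \eqref{new} one has to exclude common proper subfields. To deduce it from \eqref{old} one also has to exclude $E_1=E_2$ in degree at least four.
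\end{remark}

\end{document}
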